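\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\BN}{\wt{\mathrm{BN}}}
\newcommand{\Mod}{\mathsf{Mod}^{\B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}

\title{Tangle addition and connected sums in Khovanov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

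\begin{document}
\maketitle

\begin{abstract}
We prove a K\"unneth formula for the Bar-Natan invariant of a sum of two arbitrary 4-ended tangles. A type D structure over the Bar-Natan algebra is determined by a complex over $\kk[x,u]/(xu)$, the Bar-Natan complex of one closure, and an isomorphism gluing the two together. In these terms tangle addition is a tensor product, twisted in the case of string links by an explicit quadratic term. This describes the cabling operators of strongly invertible knots on all type D structures, and it gives a connected sum formula for the immersed curves of such knots. We deduce that the $\vartheta$-rational knots of Lewark--Zibrowius form a subgroup of the concordance group with totally ordered quotient.
\end{abstract}

\section{Introduction}

Much of the usefulness of knot Floer homology comes from knowing what it does to the standard constructions of knots. The complex of a connected sum is the tensor product of the complexes of the summands \cite{OS04}, a fact on which the concordance invariants of \cite{Hom14,DHST21} are built, and there is a formula for cables in terms of immersed curves \cite{HW23}.

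Khovanov theory has immersed curves too. Kotelskiy--Watson--Zibrowius \cite{KWZ19} regard Bar-Natan's complex $\br{T}$ of a 4-ended tangle as a type D structure over a small algebra $\B$ and, over a field, as a multicurve $\BN(T)$ in the 4-punctured sphere. The basic operation on such tangles is Conway's sum $T_1\boxplus T_2$, in which $T_2$ is attached to the right of $T_1$. Both connected sum and cabling of strongly invertible knots are instances of it, once a knot is replaced by the quotient of its exterior. Bar-Natan's planar algebra \cite{BN05} computes any given sum, but it does not describe the outcome in terms of the summands. Marian \cite{Mar25} obtained such a description for the 2-cabling operator, restricted to the tangles that come from strong inversions, and left open the full bimodule and the other cables. In this paper we treat all sums.

\begin{notn}
The link $T(\infty)$ is obtained from $T$ by joining the two left ends and the two right ends, and $T(0)$ by joining the two top ends and the two bottom ends. The tangle $T$ is \emph{cap-trivial} if $T(\infty)$ is the unknot. It is \emph{horizontal} if one of its strands connects the two top ends; closed components are allowed.
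\end{notn}

Thus 2-string links are horizontal. Cap-trivial tangles are the quotient tangles of strongly invertible knots \cite[\S1]{Mar25}, and each becomes horizontal after at most one half-twist.

Let $\kk$ be a field or $\Z$. We use two rings, graded by homological and quantum degree:
\[
A=\kk[x,u]/(xu),\qquad R=\kk[a,b]/(ab),\qquad \deg x=\deg a=\deg b=(0,-2),\quad \deg u=(-2,-4).
\]
The reduced Bar-Natan complex of $T(\infty)$ is a complex of $R$-modules, on which the handle operator $G$ acts as $b-a$. A bounded complex $C$ of $R$-modules has a Tate complex $\wh C$ over $\kk[u^{\pm1}]$ (Definition~\ref{def:tate}). A \emph{triple} $(N,C,\phi)$ consists of a perfect dg $A$-module $N$, a bounded complex $C$ of finitely generated $R$-modules, and an isomorphism $\phi\colon N[u^{-1}]\to\wh C$ in the derived category of $\kk[u^{\pm1}]$. Over a field, $\phi$ is nothing more than an invertible matrix. Construction~\ref{con:triple} assigns to every type D structure $Y$ over $\B$ a triple $F(Y)=(N(Y),C(Y),\phi_Y)$.

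\begin{thm}\label{thm:main}
Let $\kk$ be a field or $\Z$.
\begin{enumerate}
\item[(a)] Two finite type D structures over $\B$ are homotopy equivalent if and only if their triples are isomorphic.
\item[(b)] If $F(Y_i)\cong(N_i,C_i,\phi_i)$ for $i=1,2$, then
\[
F(Y_1\boxplus Y_2)\cong\big(N_1\otimes_A N_2,\ \ C_1\otimes_{\kk[G]}C_2,\ \ \smile\circ\,(\phi_1\otimes\phi_2)\big).
\]
Here the tensor products are derived, the $R$-action on the second is \eqref{eq:coproduct}, and $\smile$ is the cup product \eqref{eq:cup}.
\end{enumerate}
\end{thm}

The following picture may help, although no proof relies on it. Cut the 4-punctured sphere along the circle separating the left ends from the right ends. Then $N$ and $C$ are the two halves of the multicurve, and $\phi$ matches their endpoints. Part (b) says that endpoints multiply and that twisting numbers add. This is an algebraic form of the Lagrangian correspondence given by fibrewise addition in the pillowcase, and such a correspondence is expected in \cite[\S1]{Mar25}.

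For horizontal tangles the cup product can be evaluated, and it is not the identity.

\begin{thm}\label{thm:twist}
Let $\kk$ be a field and let $T_1,\dots,T_n$ be horizontal. Let $X_i$ be the minimal reduced Bar-Natan complex of $T_i(\infty)$, let $V_i=X_i/GX_i$ be its reduced Khovanov homology, and let $\theta_i\colon V_i\to V_i$ be the coefficient of $G$ in the differential. Regard $X_i$ as an $R$-complex with $a=0$. Then $F(\br{T_i})\cong(N_i,X_i,\phi_i)$ for an isomorphism $\phi_i\colon H(N_i)[u^{-1}]\to V_i[u^{\pm1}]$, and the triple of $T_1\boxplus\dots\boxplus T_n$ is
\[
\Big(\bigotimes\nolimits_A N_i,\ \ \bigotimes\nolimits_{\kk[G]}X_i,\ \ \prod_{i<j}(1-u\,\theta_i\theta_j)\circ\bigotimes\phi_i\Big).
\]
\end{thm}

For strongly invertible knots only the first entry survives, and the result has the same form as the K\"unneth formula for knot Floer complexes over $\kk[U,V]/(UV)$. We write $N(T)$ for $N(\br T)$.

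\begin{thm}\label{thm:SI}
Let $\kk$ be a field. Let $T_1$ and $T_2$ be horizontal cap-trivial tangles, oriented compatibly with their $\infty$-closures. Then $N(T_i)$ determines $\BN(T_i)$. The tangle $T_1\boxplus T_2$ is the quotient tangle of an equivariant connected sum of the corresponding knots, and
\[
N(T_1\boxplus T_2)\simeq N(T_1)\otimes_A N(T_2).
\]
\end{thm}

Tangle addition is not commutative, and exchanging two summands is a composite of Conway mutations. Nevertheless:

\begin{cor}\label{cor:central}
Let $\kk$ be a field or $\Z$. If $T$ is horizontal and cap-trivial, then $\br{T\boxplus T'}\simeq\br{T'\boxplus T}$, up to grading shift, for every 4-ended tangle $T'$.
\end{cor}

Our last result concerns the concordance invariants of Lewark--Zibrowius \cite{LZ22}. Let $T_K$ be the tangle consisting of two parallel, 0-framed copies of a long knot $K$. The knot $K$ is \emph{$\vartheta$-rational} over a field $\kk$ if the non-compact component of $\BN(T_K)$ is that of an integer tangle. Marian asks for ways of producing infinite families of such knots \cite[\S4]{Mar25}.

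\begin{thm}\label{thm:theta}
For every field $\kk$, there is a homomorphism from the smooth concordance group to a totally ordered Abelian group whose kernel consists exactly of the $\vartheta$-rational knots. In particular, $K$ is $\vartheta$-rational whenever a non-zero multiple of $K$ is, and every knot of finite concordance order is $\vartheta$-rational.
\end{thm}

Several ingredients are borrowed. The complex $N(Y)$ is a model for $Y$ multiplied by the second projector of Cooper--Krushkal and Rozansky \cite{CK12,Roz10}, and $u$ is the periodicity map studied by Hogancamp \cite{Hog19}. Cutting the category in two is the simplest case of the decomposition in \cite{CH15}. Theorem~\ref{thm:main}(a) is close to mirror symmetry for punctured spheres \cite{LP18}, and a similar gluing occurs for permutation modules of the group of order two \cite{BG22}. On the instanton side, tangle sums in the pillowcase have been studied by Smith \cite{Smi24}. The ordered group in Theorem~\ref{thm:theta} imitates Hom's \cite{Hom14}. To our knowledge, the compatibility with tangle addition and the twist in Theorem~\ref{thm:twist} are new.

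Two limitations should be stated. As with knot Floer complexes, a change of basis is in general needed before curves can be read off from a tensor product. More seriously, we do not settle whether the unreduced rational Khovanov homology of knots is invariant under all mutations, which seems to us the main open question in this circle of ideas. The reduced case is \cite{KWZ26}. Corollary~\ref{cor:central} covers only a special family of mutations; see Remark~\ref{rmk:mutation}.

\subsection{Organization}

Section~\ref{sec:background} fixes conventions. Section~\ref{sec:construction} constructs the triple and proves Theorem~\ref{thm:main}(a). Section~\ref{sec:addition} proves Theorems~\ref{thm:main}(b) and~\ref{thm:twist} and works out the 2-cabling operator. Section~\ref{sec:structure} deals with cap-trivial tangles.

\section{Background on Bar-Natan homology}\label{sec:background}

Our conventions are those of \cite[\S2]{Mar25}. All modules are bigraded, differentials have degree $(1,0)$, and $|c|$ denotes homological degree. Tensor products follow the Koszul sign rule.

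We work in Bar-Natan's category $\mathsf{Cob}_{/l}$ of undotted cobordisms between crossingless 4-ended tangles \cite{BN05}, with the top left end marked $*$. Given components $P$ and $Q$ of a cobordism, possibly equal, let $t_{PQ}$ denote the operation of joining them by a tube. The four-tubes relation gives, for any third component $M$,
\begin{equation}\label{eq:4tu}
t_{PQ}+t_{MM}=t_{PM}+t_{MQ}.
\end{equation}
The handle operator is $G=t_{**}$, and the dot on $P$ is $X_P=t_{*P}-G$. It follows that
\[
X_*=0,\qquad X_P^2=-GX_P,\qquad t_{PQ}=X_P+X_Q+G .
\]

Write $\bullet$ for the tangle with two horizontal strands and $\circ$ for the one with two vertical strands. By delooping, every object is isomorphic to a direct sum of shifts of these two. By \cite[Theorem 4.21]{KWZ19}, the algebra $\B=\End(\bullet\oplus\circ)$ is generated by the saddles $S_\bullet\colon\bullet\to\circ$ and $S_\circ\colon\circ\to\bullet$ and the dots $D_\bullet$, $D_\circ$ on the unmarked sheets, subject only to $DS=SD=0$. We therefore identify the category $\Mod$ of finite type D structures with that of finite complexes of cobordisms.

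Setting $a=D_\circ$ and $b=S_\bullet S_\circ$ identifies $\End(\circ)$ with $R$. A handle on the left sheet is $G=b-a$, and a handle on the right sheet is $G'=b+a$. The ring $R$ is free on $1,a$ over each of $\kk[G]$ and $\kk[G']$.

Placing objects and cobordisms side by side defines a dg bifunctor $\boxplus$ on $\Mod$, with unit $\bullet$. For compatibly oriented diagrams, $\br{T_1\boxplus T_2}=\br{T_1}\boxplus\br{T_2}$ \cite[Theorem 2]{BN05}. Changing an orientation only shifts the bigrading.

In Section~\ref{sec:theta} we also use the following standard facts over a field. After inverting $G$, the reduced Bar-Natan homology of a link with $\ell$ components has rank $2^{\ell-1}$, and a concordance of links induces an isomorphism on it \cite{Ras10,Tur06}, \cite[\S3]{KWZ19}. If $T$ has no closed components, then $\BN(T)$ has exactly one non-compact component \cite{KWZ19}.

\section{Construction of the triple}\label{sec:construction}

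\subsection{The Tate complex}

\begin{defn}\label{def:tate}
Let $(C,d)$ be a bounded complex of finitely generated $R$-modules. Put $e_n=a$ for even $n$ and $e_n=-b$ for odd $n$, and let $\mu$ be a symbol of degree $(1,2)$. Define
\[
\wh C=\bigoplus_{n\in\Z}\mu^nC,\qquad \partial(\mu^nc)=\mu^{n+1}e_nc+(-1)^n\mu^n\,dc .
\]
This is a dg module over $\kk[u^{\pm1}]$, where $u=\mu^{-2}$.
\end{defn}

The annihilator of $a$ is $(b)$ and vice versa, so $\wh R$ is acyclic. The class $\mu^0\cdot 1$ defines a quasi-isomorphism $\kk[u^{\pm1}]\to\wh{R/a}$. Because $C$ is bounded, $\wh C$ is acyclic whenever $C$ is. Hence the construction descends to the bounded derived category $D^b(R)$.

\begin{defn}
Triples $(N,C,\phi)$ and $(N',C',\phi')$ are \emph{isomorphic} if there are isomorphisms $f\colon N\to N'$ and $g\colon C\to C'$, in the respective derived categories, such that $\wh g\circ\phi=\phi'\circ f[u^{-1}]$ in the derived category of $\kk[u^{\pm1}]$.
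\end{defn}

\subsection{On type D structures}

\begin{con}\label{con:triple}
For $Y\in\Mod$, let
\[
C(Y)=\Hom(\circ,Y)\{1\},\qquad E(Y)=\Hom(\bullet,Y),
\]
where $\{1\}$ is a quantum shift. For $Y=\br T$ these are, up to a shift in the second case, the reduced Bar-Natan complexes of $T(\infty)$ and $T(0)$. The ring $R$ acts on $C(Y)$ by precomposition. We have $C(\circ)=R$ up to shift, and $C(\bullet)=R/a=\kk[G]$ with generator in degree zero. Define
\[
\pi\colon E(Y)\to C(Y),\quad f\mapsto fS_\circ,\qquad\qquad \iota\colon C(Y)\to E(Y),\quad c\mapsto cS_\bullet,
\]
and let $x$ act on $E(Y)$ by precomposition with $D_\bullet$. The relations of $\B$ give
\begin{equation}\label{eq:pi}
\pi\iota=b,\qquad a\pi=0,\qquad \iota a=0,\qquad x\iota=0,\qquad \pi x=0.
\end{equation}
Now set
\[
N(Y)=E(Y)\oplus\bigoplus_{n<0}\mu^nC(Y).
\]
On $E(Y)$ the differential is the given one. On the other summands it is that of $\wh{C(Y)}$, except that $\partial(\mu^{-1}c)=-\iota c-\mu^{-1}dc$. We let $u$ act by $f\mapsto\mu^{-2}\pi f$ on $E(Y)$ and by $\mu^{-2}$ on the other summands, where $x$ acts by zero. Finally,
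\[
\phi_Y\colon N(Y)\to\wh{C(Y)}
\]
is $\mu^0\pi$ on $E(Y)$ and the identity on the other summands.
\end{con}

By \eqref{eq:pi}, $N(Y)$ is a dg $A$-module and $\phi_Y$ is an $A$-linear chain map, with $x$ acting by zero on the target. The kernel and cokernel of $\phi_Y$ are $u$-torsion, so $\phi_Y$ becomes an isomorphism when $u$ is inverted. All of this is strictly natural in $Y$.

\begin{lem}\label{lem:generators}
The complex $N(\circ)$ is acyclic, and $1\mapsto\mathrm{id}_\bullet$ defines a quasi-isomorphism $A\to N(\bullet)$. Consequently $N(Y)$ is perfect for every $Y\in\Mod$.
\end{lem}

\begin{proof}
Up to signs, $N(\circ)$ is the exact sequence $\cdots\to R\xrightarrow{b}R\xrightarrow{a}R\to R/a$, and $N(\bullet)$ is
\[
\cdots\xrightarrow{\ 0\ }\kk[b]\xrightarrow{\ b\ }\kk[b]\xrightarrow{\ 0\ }\kk[b]\xrightarrow{\ b\ }\kk[x,b]/(xb),
\]
where in the last term $b$ stands for $S_\circ S_\bullet$. The homology of the latter has basis $1,x,x^2,\dots,u,u^2,\dots$. Every $Y$ is an iterated cone of shifts of $\bullet$ and $\circ$.
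\end{proof}

\subsection{The triple is a complete invariant}

Triples are the objects of the homotopy fibre product
\[
\mathcal T=\mathrm{Perf}(A)\times_{D(\kk[u^{\pm1}])}D^b(R)
\]
of stable $\infty$-categories, and isomorphism of triples is isomorphism in $\mathcal T$. Morphism complexes in $\mathcal T$ are homotopy pullbacks, so there are long exact sequences
\begin{equation}\label{eq:MV}
\cdots\to\Ext_{\mathcal T}\big((N,C,\phi),(N',C',\phi')\big)\to\Ext_A(N,N')\oplus\Ext_R(C,C')\to\Ext_{\kk[u^{\pm1}]}(\wh C,\wh{C'})\to\cdots,
\end{equation}
in which we sum over all bidegrees. Since $N$ and $C$ are dg functors and $\phi$ is a natural transformation, $F\colon\Mod\to\mathcal T$ is an exact functor. Theorem~\ref{thm:main}(a) follows from the next statement.

\begin{prop}\label{prop:ff}
The functor $F$ is fully faithful.
\end{prop}

\begin{proof}
It is enough to compare morphisms from $Y$ to $Y'$, in all bidegrees, when $Y,Y'\in\{\bullet,\circ\}$.

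If either object is $\circ$, then the terms of \eqref{eq:MV} over $A$ and over $\kk[u^{\pm1}]$ vanish. We must then show that $\Hom(Y,Y')\to\Ext_R(C(Y),C(Y'))$ is bijective. For $Y=\circ$ this is the definition of $C(Y')$. For $Y=\bullet$ and $Y'=\circ$, use the free resolution $\cdots\to R\xrightarrow{b}R\xrightarrow{a}R$ of $R/a$. It shows that $\Ext_R(R/a,R)=bR$, in homological degree zero. The generator $S_\bullet$ of $\Hom(\bullet,\circ)\cong\kk[b]$ is sent to $b$, as required.

Suppose that $Y=Y'=\bullet$. The same resolution gives $\Ext_R(R/a,R/a)=\kk[b,\eta]/(b\eta)$, where $\eta$ has degree $(2,4)$ and is the class of the exact sequence
\[
0\to R/a\xrightarrow{b}R\xrightarrow{a}R\to R/a\to0 .
\]
The second map of \eqref{eq:MV} is thus the difference of two graded ring homomorphisms
\[
A\longrightarrow\kk[u^{\pm1}]\longleftarrow\kk[b,\eta]/(b\eta).
\]
The left one kills $x$ and fixes $u$. The right one kills $b$ for degree reasons. The cone of $\eta$ is a shift of $[R\xrightarrow{a}R]$, whose Tate complex is acyclic, so $\eta$ is sent to a unit multiple of $u^{-1}$. The difference map is therefore surjective, and its kernel is
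\[
\{(f(x),g(b)):f(0)=g(0)\}.
\]
The functor $F$ sends $D_\bullet$ to $(x,0)$. It sends $S_\circ S_\bullet$ to $(0,b)$, since $S_\circ S_\bullet$ is a boundary in $N(\bullet)$. Hence it maps $\End(\bullet)=\kk[D_\bullet,S_\circ S_\bullet]/(D_\bullet\cdot S_\circ S_\bullet)$ isomorphically onto this kernel.
\end{proof}

\begin{rmk}
The reduced Bar-Natan homology of a union of two tangles is a morphism space in $\Mod$ \cite[Proposition 4.31]{KWZ19}. It can therefore be computed from the two triples by \eqref{eq:MV}, without passing back to curves.
\end{rmk}

\section{The addition formula}\label{sec:addition}

\subsection{Three products}

Given complexes $C_1$ and $C_2$ over $R$, form $C_1\otimes_{\kk[G]}C_2$, where $G$ acts on $C_1$ as $G'$ and on $C_2$ as $G$. Write $a_i,b_i$ for the actions on the $i$th factor, so that the balancing relation is $a_1+b_1=b_2-a_2$. We let $R$ act by
\begin{equation}\label{eq:coproduct}
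a=a_1+a_2=b_2-b_1,\qquad b=b_1+a_2=b_2-a_1 .
\end{equation}
This is consistent, because $ab=a_2(a_1+b_1+a_2)=a_2b_2=0$.

Call a bounded complex \emph{flat} if its terms are free over both $\kk[G]$ and $\kk[G']$. Each $C(Y)$ is flat. Every bounded complex receives a quasi-isomorphism from a flat one, obtained by truncating a free resolution. We always compute with flat representatives, so the product is well defined on $D^b(R)$.

Let $\beta\colon\circ\to\circ\boxplus\circ$ be the birth of the middle circle.

\begin{lem}\label{lem:C}
The map $c_1\otimes c_2\mapsto(c_1\boxplus c_2)\beta$ is a natural isomorphism of $R$-complexes
\[
C(Y_1)\otimes_{\kk[G]}C(Y_2)\to C(Y_1\boxplus Y_2).
\]
Under this identification, for $f_i\in E(Y_i)$ and $c_i\in C(Y_i)$,
\begin{equation}\label{eq:compat}
\pi(f_1\boxplus f_2)=\pi f_1\otimes\pi f_2,\qquad
\iota(\pi f_1\otimes c_2)=f_1\boxplus\iota c_2,\qquad
\iota(c_1\otimes\pi f_2)=\iota c_1\boxplus f_2 .
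\end{equation}
\end{lem}

\begin{proof}
Let $P$, $M$, $Q$ be the left, middle and right components of $\beta$. Both $G'$ on the first factor and $G$ on the second act as $t_{MM}$, so the map is balanced. The operator $G$ acts on the target as $t_{PP}=b_1-a_1$. By \eqref{eq:4tu}, $b$ acts as
\[
t_{PQ}=t_{PM}+t_{MQ}-t_{MM}=b_1+a_2 .
\]
Thus the map is $R$-linear.

A birth followed by a merge is a product cobordism, so $(S_\circ\boxplus\mathrm{id})\beta$ and $(\mathrm{id}\boxplus S_\circ)\beta$ are the identity of $\circ$. Therefore the map sends $\pi f_1\otimes c_2$ to $f_1\boxplus c_2$ and $c_1\otimes\pi f_2$ to $c_1\boxplus f_2$. This gives \eqref{eq:compat}, since each saddle satisfies $S=\mathrm{id}_\bullet\boxplus S=S\boxplus\mathrm{id}_\bullet$. It also shows that the map is bijective when $Y_1$ or $Y_2$ is $\bullet$.

If $Y_1=Y_2=\circ$, the source is free over $R$ on $1$ and $a_1$. Indeed, it has $\kk[G]$-basis $1,a_1,a_2,a_1a_2$, while $a\cdot1=a_1+a_2$ and $a\cdot a_1=a_1a_2-Ga_1$. These two generators are sent to the undotted and dotted births, which form an $R$-basis of the target by delooping. The general case follows by additivity.
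\end{proof}

Next define the cup product $\wh{C_1}\otimes_{\kk[u^{\pm1}]}\wh{C_2}\to\wh{C_1\otimes C_2}$ by
\begin{equation}\label{eq:cup}
\mu^ic_1\smile\mu^jc_2=(-1)^{j|c_1|}\,\mu^{i+j}(c_1\otimes c_2).
\end{equation}

\begin{lem}\label{lem:cup}
The cup product is a natural chain map.
\end{lem}

\begin{proof}
In the Leibniz rule, the terms containing the internal differentials agree by the choice of sign. The remaining terms agree if $e_{i+j}=e_i\otimes1+(-1)^i\,1\otimes e_j$. For $(i,j)$ congruent modulo $2$ to $(0,0)$, $(1,1)$, $(1,0)$ and $(0,1)$, this says respectively
\[
a=a_1+a_2,\qquad a=-b_1+b_2,\qquad -b=-b_1-a_2,\qquad -b=a_1-b_2 .
\]
These are the four equations in \eqref{eq:coproduct}.
\end{proof}

Finally, define a product $N(Y_1)\otimes N(Y_2)\to N(Y_1\boxplus Y_2)$ as follows. On $E(Y_1)\otimes E(Y_2)$ it is $f_1\otimes f_2\mapsto f_1\boxplus f_2$. On every other pair of summands it is $n_1\otimes n_2\mapsto\phi(n_1)\smile\phi(n_2)$, which involves a negative power of $\mu$ and so may be regarded as an element of $N(Y_1\boxplus Y_2)$.

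\begin{lem}\label{lem:N}
This product is an $A$-bilinear chain map, and $\phi$ carries it to the cup product. It induces a quasi-isomorphism from the derived tensor product $N(Y_1)\otimes_AN(Y_2)$ to $N(Y_1\boxplus Y_2)$.
\end{lem}

\begin{proof}
Compatibility with $\phi$ holds by definition, except on $E(Y_1)\otimes E(Y_2)$, where it is the first equation of \eqref{eq:compat}. The map $\phi$ is a chain map and is injective on the negative powers of $\mu$. So Lemma~\ref{lem:cup} implies every component of the Leibniz rule that takes values in these summands. The components with values in $E(Y_1\boxplus Y_2)$ are the Leibniz rule for $\boxplus$ and the last two equations of \eqref{eq:compat}.

Multiplication by $u$ takes values in negative powers of $\mu$, so bilinearity in $u$ follows from that of the cup product. For $x$, recall that $D_\bullet$ is a tube between the two sheets minus a handle on the top sheet. Hence $D_\bullet\boxplus\mathrm{id}_\bullet=D_\bullet=\mathrm{id}_\bullet\boxplus D_\bullet$, which gives bilinearity on $E(Y_1)\otimes E(Y_2)$. On the other summands all three expressions vanish, because $\phi x=0$.

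We thus have a natural transformation between functors that are exact in each variable, and it suffices to test it on $\bullet$ and $\circ$. If $Y_1$ or $Y_2$ is $\circ$, then $Y_1\boxplus Y_2$ is a sum of shifts of $\circ$, and both sides are acyclic. If $Y_1=Y_2=\bullet$, the map is $A\otimes_AA\to A$ by Lemma~\ref{lem:generators}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For the representatives $(N(Y_i),C(Y_i),\phi_{Y_i})$, Lemmas~\ref{lem:C} and~\ref{lem:N} provide the isomorphism of triples. The two derived tensor products are functors and the cup product is natural, so the right-hand side depends only on the isomorphism classes of the two triples.
\end{proof}

\subsection{Horizontal tangles}

The next lemma rests on the dot-sliding homotopy of Hedden--Ni \cite{HN13}. We need it at the level of complexes of modules, and not just on homology. Let $\tau$ be the involution of $R$ that fixes $G$ and sends $a$ to $-b$.

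\begin{lem}\label{lem:slide}
If $T$ is horizontal, then $C(\br T)$ is isomorphic in $D^b(R)$ to the reduced Bar-Natan complex of $T(\infty)$ with $a$ acting as zero.
\end{lem}

\begin{proof}
Let $C$ be the complex of the diagram $T(\infty)$. A point $p$ of the diagram makes $C$ into an $R$-complex $C_p$, with $a$ acting as the dot $X_p$. For $p$ on the right closing arc this is $C(\br T)$. For $p$ on the left closing arc, $a$ acts as zero. The top strand leads from one arc to the other, and by planarity it passes through crossings an even number of times. It is therefore enough to prove that $C_p\cong\tau^*C_{p'}$ in $D^b(R)$ when $p$ and $p'$ lie on one strand, on opposite sides of a crossing.

Write $X=X_p$ and $X'=X_{p'}$, and put $f=X+X'+G$ and $g=X-X'$. Let $\xi$ be the reversed saddle at the crossing, with the sign of the corresponding edge of the cube. It commutes with the dots and satisfies $\xi^2=0$. In both resolutions $p$ and $p'$ lie on different local arcs, and a saddle followed by its reverse is a tube. Hence $d\xi+\xi d=f$. Moreover $g\xi=0$, since the saddle connects the two dots. So $C$ is a dg module over the dg algebra
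\[
\mathcal E=\Lambda\oplus\xi\cdot(\Lambda/g),\qquad d\xi=f,\qquad\Lambda=\kk[G,X,X']/(X^2+GX,\ X'^2+GX').
\]
The algebra $\Lambda$ is obtained from $\kk[G,X]/(X^2+GX)\cong R$ by adjoining $X'$ subject to $(X'-X)(X'+X+G)=0$. Both factors are monic in $X'$, so the annihilator of $f$ is $(g)$. Thus the projection $\mathcal E\to\Lambda/f\cong R$ is a quasi-isomorphism.

This projection has two $\kk[G]$-linear multiplicative sections, given by $a\mapsto X$ and by $a\mapsto-X'-G$. On derived categories, restriction along either section is inverse to restriction along the projection. The two restrictions of $C$ are $C_p$ and $\tau^*C_{p'}$, so these are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $X=V\otimes\kk[G]$ be a minimal complex, with $a=0$ and $b=G$. Write its differential as $G\Theta$. Then $\Theta^2=0$ and $\Theta\equiv\theta$ modulo $G$. Define $\rho\colon\wh X\to V[u^{\pm1}]$ by reducing modulo $G$ on the even powers of $\mu$, and by zero on the odd powers. This is a chain map. It is a quasi-isomorphism, as one sees by filtering by the homological degree of $X$. Together with Lemma~\ref{lem:slide}, this gives the stated form of $F(\br{T_i})$.

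For $v\in V$, the element $\tilde v=v+\mu^{-1}\Theta v$ is a cycle, and $\rho(\tilde v)=v$. By \eqref{eq:coproduct}, $a$ acts as zero on $X_1\otimes X_2$. This complex is again minimal, with linear term $\theta_1+\theta_2$. From \eqref{eq:cup} we obtain
\[
\rho(\tilde v_1\smile\tilde v_2)=v_1\otimes v_2+(-1)^{|v_1|+1}u\,\theta_1v_1\otimes\theta_2v_2=(1-u\,\theta_1\theta_2)(v_1\otimes v_2).
\]
The case $n=2$ now follows from Theorem~\ref{thm:main}(b). For larger $n$ use induction and the identity
\[
1-u(\theta_1+\dots+\theta_{n-1})\theta_n=\prod_{i<n}(1-u\,\theta_i\theta_n),
\]
which holds because the $\theta_i$ anticommute and $\theta_n^2=0$.
\end{proof}

\subsection{An example: the cabling operators}

A $(p,q)$ cable space is Seifert fibred over an annulus with one exceptional fibre of order $p$. Its quotient by the standard involution is therefore a Montesinos tangle with one hole \cite{Mon75}. In other words, after the input and output spheres are reparametrized, the $(p,q)$-cabling operator adds a rational tangle of denominator $p$. Reparametrization acts on curves in the evident way \cite{KWZ26}, so Theorem~\ref{thm:main} describes this operator on all of $\Mod$.

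For $p=2$ we may take the rational tangle to have complex $[\bullet\xrightarrow{D}\bullet\xrightarrow{S}\circ]$. Up to shifts, its triple has $N=[A\xrightarrow{x}A]$ and $C\simeq R/a\oplus R/b$. The gluing map is diagonal, by the parity of the homological degrees. By \eqref{eq:coproduct}, tensoring with $R/b$ is $\tau^*$. Hence, up to shifts and signs, the full 2-cabling operator is
\[
(N,\ C,\ \phi)\ \longmapsto\ \big(\Cone(x\colon N\to N),\ \ C\oplus\tau^*C,\ \ \phi\oplus\mu^{-1}\phi\big).
\]

\section{Structural properties of cap-trivial tangles}\label{sec:structure}

\subsection{Connected sums}

Let $T$ be horizontal and cap-trivial, and orient it compatibly with $T(\infty)$. By Lemma~\ref{lem:slide}, $C(\br T)\cong R/a$, with generator in degree zero. So the gluing map may be represented by a quasi-isomorphism $\phi\colon N[u^{-1}]\to\kk[u^{\pm1}]$, where $N$ is a free model of $N(T)$.

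\begin{proof}[Proof of Theorem~\ref{thm:SI}]
Over a field, $\phi$ is unique up to a scalar, and the scalar can be absorbed by an automorphism of $R/a$. Thus $N(T)$ determines the triple, and so determines $\br T$ by Theorem~\ref{thm:main}(a).

The $\infty$-closure of $T_1\boxplus T_2$ is a connected sum of unknots, so the sum is cap-trivial. The disc along which the summands are glued lifts to an annulus in the boundary of each branched double cover, and the core of this annulus is a meridian. Gluing two knot exteriors along meridional annuli produces the exterior of the connected sum, and the two involutions fit together. The formula for $N$ is Lemma~\ref{lem:N}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:central}]
Let $(N',C',\phi')$ be the triple of $T'$. By \eqref{eq:coproduct} and \eqref{eq:cup}, $R/a$ is a two-sided unit for the product of $R$-complexes, and $\mu^0\cdot1$ is a two-sided unit for the cup product. The triples of the two sums are therefore $(N\otimes_AN',C',\phi\otimes\phi')$ and $(N'\otimes_AN,C',\phi'\otimes\phi)$. Exchanging the tensor factors is an isomorphism between them. Apply Theorem~\ref{thm:main}(a).
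\end{proof}

\subsection{Reading the complex from the curve}

From now on $\kk$ is a field. A \emph{chain of length $2n$} is a type D structure
\[
\bullet\xrightarrow{S}\circ\xrightarrow{D}\circ\xrightarrow{SS}\circ\xrightarrow{D}\cdots\xrightarrow{D}\circ\xrightarrow{S}\bullet
\]
with $2n$ vertices labelled $\circ$. These are the pieces that occur in Marian's description of the curves of cap-trivial tangles \cite[\S4]{Mar25}.

\begin{lem}\label{lem:read}
Suppose that no arrow of $Y$ is labelled by an idempotent, and that each connected component of $Y|_{D_\bullet=0}$ is a chain or has at most one vertex labelled $\bullet$. Then $N(Y)$ has a free model with one generator for each vertex $\bullet$, an arrow $x^k$ for each arrow $D_\bullet^k$, and a non-zero multiple of $u^n$ for each chain of length $2n$.
\end{lem}

\begin{proof}
The quotient $P=E(Y)/\iota C(Y)$ of $N(Y)$ is the free $\kk[x]$-complex spanned by the vertices $\bullet$ and the arrows $D_\bullet^k$. Put $Q=N(Y)/xN(Y)$ and $\bar P=P/xP$. Checking on $\bullet$ and $\circ$ shows that $N(Y)=P\times_{\bar P}Q$, and that the derived reduction of $Q$ modulo $u$ is $\bar P$. We may therefore replace $Q$ by a minimal free model over $\kk[u]$ on the vertices $\bullet$.

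The complex $Q$ does not see the arrows $D_\bullet^k$, so it splits over the components of $Y|_{D_\bullet=0}$. A component with at most one vertex $\bullet$ contributes no arrow. For a chain $W$, the complex $C(W)$ is the exact sequence
\[
0\to R/a\xrightarrow{b}R\xrightarrow{a}R\xrightarrow{b}\cdots\xrightarrow{a}R\to R/a\to0 .
\]
So $\wh{C(W)}$ is acyclic, and the two generators must cancel once $u$ is inverted. Their homological degrees differ by $2n+1$, which forces an arrow $u^n$ from the first to the second.
\end{proof}

The lemma can also be read backwards. For example, the quotient tangle of the right-handed trefoil has a tail ending at a vertex $g_0$, an arrow $D_\bullet$ from a vertex $r$ to $g_0$, and a chain of length 4 from $r$ to a vertex $g_1$ \cite[\S4.1]{Mar25}. Its complex is therefore given by
\[
\partial r=x\,g_0+u^2g_1 .
\]
This is the knot Floer complex of the trefoil under the substitution $U=x$, $V=u^2$. It is induced from the free resolution of the ideal $\mathfrak m=(x,v)\subset\kk[x,v]$ by setting $v=u^2$.

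Derived tensor products over $\kk[x,v]$ satisfy $\mathfrak m\otimes\mathfrak m^n\simeq\mathfrak m^{n+1}\oplus\kk^n$, and $\mathfrak m\otimes\kk$ is a sum of three shifts of $\kk$. The resolution of $\mathfrak m^n$ is a staircase with $2n+1$ generators, and that of $\kk$ is a square. By Theorem~\ref{thm:SI}, the curve of the $n$-fold sum of the trefoil tangle consists of one arc, containing $n$ chains of length 4, and $(3^n-2n-1)/4$ compact components. Each compact component is formed from two chains of length 4 joined by two arrows $D_\bullet$.

\begin{rmk}\label{rmk:mutation}
Conway mutation multiplies $D_\bullet$ and $D_\circ$ by signs \cite[\S9]{KWZ19}. In the setting of Lemma~\ref{lem:read}, the first sign is the substitution $x\mapsto-x$, which can be undone using the quantum grading. The second is $u\mapsto-u$, which the gradings do not undo in general. We do not know whether there is a cap-trivial tangle whose complex $N(T)$ is changed by this substitution.
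\end{rmk}

\subsection{The $\vartheta$-rational knots}\label{sec:theta}

We represent perfect $A$-modules by minimal free models $N$, and write
\[
N_x=N/uN,\qquad N_u=N/xN,\qquad \bar N=N/(x,u)N,
\]
so that $N=N_x\times_{\bar N}N_u$. Call $N$ \emph{knot-like} if $H(N_x)/\text{torsion}\cong\kk[x]$. A homogeneous chain map between knot-like complexes, of any degree, is \emph{local} if it induces an isomorphism on this quotient. Write $N\le N'$ if there is a local map $N\to N'$, and identify $N$ with $N'$ if both $N\le N'$ and $N'\le N$.

\begin{lem}\label{lem:order}
The resulting classes form a totally ordered Abelian group $\mathfrak C$ under $\otimes_A$. The class of $N$ is trivial if and only if a shift of $A$ is a direct summand of $N$.
\end{lem}

\begin{proof}
Tensor products of local maps are local. The evaluation and coevaluation maps between $A$ and $N\otimes N^\vee$ are local too. Hence $\mathfrak C$ is a partially ordered Abelian group. If there are local maps $A\to N\to A$, their composite is a non-zero scalar, so $A$ splits off. The converse is clear.

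It remains to show that $A\le N$ or $N\le A$. Let $Z_x\subset\bar N$ consist of the reductions of cycles of $N_x$, and let $B_x\subset Z_x$ consist of the reductions of those cycles that are torsion in homology. Define $B_u\subset Z_u$ in the same way. These are graded subspaces, and $\dim Z_x/B_x=1$. A cycle of $N$ is a pair of cycles of $N_x$ and $N_u$ with the same reduction. So $A\le N$ if and only if $Z_u$ meets $Z_x\setminus B_x$.

Each of $N_x$ and $N_u$ is a direct sum of free generators and two-term complexes. It follows that for $N^\vee$ the subspaces $Z$ and $B$ become $B^\perp$ and $Z^\perp$. Thus $N\le A$ if and only if some functional vanishes on $B_x+B_u$ but not on $Z_x$, that is, if and only if $Z_x\not\subset B_x+B_u$. If this fails, write an element of $Z_x\setminus B_x$ as $z'+z''$ with $z'\in B_x$ and $z''\in B_u$. Then $z''$ lies in both $Z_u$ and $Z_x\setminus B_x$, so $A\le N$.
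\end{proof}

\begin{prop}\label{prop:local}
Let $T$ be horizontal and cap-trivial. Then $N(T)$ is knot-like, and its class in $\mathfrak C$ depends only on the concordance class of $T$. This class is trivial if and only if the non-compact component of $\BN(T)$ is, up to grading shift, that of an integer tangle.
\end{prop}

\begin{proof}
Inverting $G=S_\circ S_\bullet-D_\bullet$ splits $\End(\bullet)$ into two factors, in which $D_\bullet$ and $S_\circ S_\bullet$ respectively are invertible. Using \eqref{eq:pi}, we obtain a natural splitting
\[
E(Y)[G^{-1}]\cong N(Y)[x^{-1}]\oplus C(Y)[b^{-1}].
\]
For $Y=\br T$, the homology of the left side has rank two, because $T(0)$ has two components. The homology of the last summand has rank one, because $C(Y)\cong R/a$. So $N(T)$ is knot-like.

A concordance of tangles and its reverse induce maps $N(T)\rightleftarrows N(T')$ of degree zero. The induced link concordances give isomorphisms on the homology of the left side above, so both maps are injective on $H(N_x)/\text{torsion}$. Their composites there are non-zero endomorphisms of $\kk[x]$ of degree zero, so both maps are local.

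The complex of an integer tangle $Q_n$ has a single vertex $\bullet$, so $N(Q_n)$ is a shift of $A$. If the non-compact component of $\BN(T)$ is that of $Q_n$, the class is therefore trivial.

Conversely, suppose that $N(T)\cong A\oplus N'$, up to shift. Since $N(T)[u^{-1}]$ has homology of rank one, $N'[u^{-1}]$ is acyclic. Hence the triple of $T$ has a summand $(A,R/a,\phi)$, with suitable shifts. Up to an overall shift, such a triple is determined by the difference between the degrees of its two generators, which is a multiple of $\deg u$. The two full twists have complexes
\[
[\circ\xrightarrow{D}\circ\xrightarrow{S}\bullet]\qquad\text{and}\qquad[\bullet\xrightarrow{S}\circ\xrightarrow{D}\circ],
\]
and they realize the differences $\pm\deg u$. By Theorem~\ref{thm:main}(b), the tangles $Q_{2n}$ realize all differences. Proposition~\ref{prop:ff} now shows that a shift of some $\br{Q_{2n}}$ is a summand of $\br T$. This summand is the unique non-compact component.
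\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
The tangle $T_K$ is horizontal and cap-trivial, and $T_{K\#K'}=T_K\boxplus T_{K'}$. Doubling a concordance of long knots gives a concordance of these tangles. By Theorem~\ref{thm:SI} and Proposition~\ref{prop:local}, the assignment $K\mapsto[N(T_K)]$ is a homomorphism from the concordance group to $\mathfrak C$, and its kernel consists of the $\vartheta$-rational knots. The last sentence of the theorem holds because a totally ordered group is torsion-free.
\end{proof}

\end{document}
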